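\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\tilde H}
\newcommand{\tNS}{\widetilde{NS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Auteq}{Auteq}
\newcommand{\topic}[2]{\par\medskip\noindent\textbf{(#1) #2}\par\nopagebreak\smallskip}

\title[Autoequivalences and simple sheaves]{Autoequivalences of the Derived Category
of a K3 Surface and Simple Sheaves}
\author{Claude}
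\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hosono, Lian, Oguiso and Yau, and independently Ploog, showed that the derived
autoequivalences of a K3 surface induce a subgroup of index at most two among the
Hodge isometries of the Mukai lattice. The known proofs rest on Mukai's existence
theorem for stable sheaves with isotropic Mukai vector. We give a short proof that
does without it. The one stable sheaf required is made from a line bundle on an
elliptic curve, by twisting, deforming the surface, and twice taking the kernel of
an evaluation map. We use no generic polarizations and no wall-crossing, and we
never need a Fourier--Mukai transform to preserve stability.
\end{abstract}

\maketitle

\begin{center}\textsc{Table of Contents}\end{center}
\begin{quote}
\S0 Introduction -- Background and idea of the proof\\
\S1 Statements of main results\\
\S2 Autoequivalences and Proof of Theorem \ref{main}\\
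\S3 Simple sheaves and Proof of Theorem \ref{exist}\\
\S4 An example of degree $12$
\end{quote}

\setcounter{section}{-1}
\section{Introduction -- Background and idea of the proof}

The goal of this note is Theorem \ref{main}. The new part is the proof of
Theorem \ref{exist}, from which it follows.

Let $X$ be a complex projective K3 surface and $D(X)$ its bounded derived category
of coherent sheaves. By Mukai \cite{Mu2} and Orlov \cite{Or}, an autoequivalence of
$D(X)$ acts on the Mukai lattice by a Hodge isometry, and one asks which isometries
arise. Hosono, Lian, Oguiso and Yau \cite[Theorem 1.6]{HLOY}, motivated by
homological mirror symmetry, proved that they form a subgroup of index at most two.
Ploog \cite{Pl} obtained the same result, and a textbook account is in
\cite[Chapter 10]{Hu1}. The index was later shown to be exactly two \cite{HMS}.
We reprove the theorem of \cite{HLOY} just cited; the results of that paper on
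symplectic diffeomorphisms and monodromy are not discussed.

All the proofs we know follow one plan. Given a Hodge isometry $g$, one forms the
moduli space of stable sheaves with Mukai vector $v=g(0,0,1)$, after a normalization
of $v$. Its universal sheaf defines an equivalence, and the Torelli theorem does the
rest. The hard point, which these proofs quote, is that the moduli space is not
empty. This is Mukai's existence theorem \cite[\S5]{Mu2}; see also \cite{Ku}. It is
now usually taken from the general theory of O'Grady and Yoshioka \cite{OG1,Y1}.
Proofs of the general statement control the dependence of stability on the
polarization and its behaviour under Fourier--Mukai transforms \cite{Y1,PR2}, or
else cross walls in the space of Bridgeland stability conditions \cite{Bo}.

Two observations make this theory unnecessary here.
\begin{itemize}
\item[a)] We need a stable sheaf for just one vector in the orbit of $v$ under the
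obvious autoequivalences. So we may twist as much as we like before applying the
spherical twist by $\cO_X$. Serre's theorems then guarantee that the result is a
shifted torsion-free sheaf.
\item[b)] It is enough to construct a \emph{simple} torsion-free sheaf, on a single
K3 surface of the right degree. Unlike stability, simplicity is preserved by every
equivalence and does not refer to a polarization.
\end{itemize}
What remains is three short constructions, Lemmas \ref{kernel}--\ref{divide}.

The individual devices have a history. That a simple sheaf with primitive isotropic
vector is stable in Picard number one is due to Mukai
\cite[Proposition 3.14]{Mu2}; we include the proof. Moving sheaves through the
moduli space of polarized K3 surfaces goes back to \cite{Mu2}. Passing through a
larger Picard lattice to change the divisibility of $c_1$ is a method of
\cite{OG1,Y1}. The work closest to ours is that of Yoshioka \cite{Y2} and of Perego
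and Rapagnetta \cite{PR1,PR2}. They too apply the twist by $\cO_X$ after tensoring
with a high power of the polarization, and they use a theorem that stability is
preserved in order to obtain an isomorphism of moduli spaces. Because of a) and b)
we need neither that theorem nor the isomorphism. Section 2 is the argument of
\cite{Mu2,Or,HLOY}, written out so that the proof is complete.

\section{Statements of main results}

\topic{1-1}{Autoequivalences and Hodge isometries}

K3 surfaces are projective and defined over $\C$. The Mukai lattice is
$\tH(X,\Z)=H^0\oplus H^2\oplus H^4$ with the form
\[
\langle (r,\ell,s),(r',\ell',s')\rangle=(\ell,\ell')-rs'-r's .
\]
A \emph{Hodge isometry} is an isometry of Mukai lattices that respects $H^{2,0}$.
It then also respects $\tNS=H^0\oplus NS\oplus H^4$, the lattice orthogonal to
$H^{2,0}$. The Mukai vector of a sheaf is $v(E)=(\rk E,\,c_1(E),\,\chi(E)-\rk E)$,
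and $\chi(E,F)=-\langle v(E),v(F)\rangle$. An equivalence $\Phi:D(Y)\to D(X)$
induces a Hodge isometry $ch(\Phi)$, compatibly with Mukai vectors and with
composition \cite{Mu2,Or}. Put $\iota_2(r,\ell,s)=(r,-\ell,s)$.

\begin{theorem}[Main Theorem]\label{main}
Let $g:\tH(Y,\Z)\to\tH(X,\Z)$ be a Hodge isometry between K3 surfaces. Then $g$ or
$g\circ\iota_2$ is induced by an equivalence $D(Y)\to D(X)$. In particular, for
$G=ch(\Auteq D(X))$ we have
\[
O_{Hodge}(\tH(X,\Z))=G\cup G\iota_2 .
\]
Thus $G$ and $\iota_2$ generate the group of Hodge isometries, and $G$ has index at
most two.
\end{theorem}

\topic{1-2}{One stable sheaf in the orbit}

For $D\in NS(X)$ define
\[
e^D(r,\ell,s)=\Bigl(r,\ \ell+rD,\ s+(\ell,D)+r\tfrac{D^2}{2}\Bigr),\qquad
\sigma(r,\ell,s)=(s,-\ell,r).
\]
A \emph{polarized K3 surface of degree $2n$} is a pair $(X,h)$ with $h$ a primitive
ample class and $h^2=2n$. Stability means Gieseker stability with respect to $h$.
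A sheaf $E$ is \emph{simple} if $\Hom(E,E)=\C$.

\begin{theorem}\label{exist}
Let $(X,h)$ be a polarized K3 surface and $v=(r,kh,s)$ an isotropic vector with
$k>0$, $r,s\ge2$ and $\gcd(r,s)=1$. Then for some integer $m$ the first and last
entries of $\sigma e^{mh}v$ are positive and coprime, and $\sigma e^{mh}v$ is the
Mukai vector of a stable sheaf on $X$.
\end{theorem}

As a statement this is weaker than Mukai's existence theorem. Its merit is that it
suffices and is quick to prove.

\topic{1-3}{Standard facts}

Besides the basic theory of coherent sheaves we use the following. None of these
facts asserts that a moduli space of sheaves is non-empty.

\begin{itemize}
\item[(A)] \emph{Spherical twists} \cite{ST}. Let $P$ be $\cO_X$, or $\cO_C(-1)$ for
a smooth rational curve $C\subset X$. There is an autoequivalence $T_P$ sending $E$
to the cone of $R\Hom(P,E)\otimes P\to E$. It induces
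$x\mapsto x+\langle x,v(P)\rangle v(P)$.

\item[(B)] \emph{Torelli theorem} \cite[Chapters 7, 8]{Hu2}. Every Hodge isometry
$H^2(Y,\Z)\to H^2(Z,\Z)$ of K3 surfaces is $\pm w\circ\varphi^*$, where
$\varphi:Z\to Y$ is an isomorphism and $w$ is a product of reflections in smooth
rational curves on $Z$.

\item[(C)] \emph{Picard lattices.} Every even lattice of signature $(1,1)$ is
$NS(S)$ for some K3 surface $S$ \cite[Corollary 2.9]{Mo}. If it has no vector of
square $-2$, then the ample cone is a component of $\{x^2>0\}$, and each primitive
isotropic vector in its closure is the class of a smooth elliptic curve
\cite[Chapters 2, 8]{Hu2}.

\item[(D)] \emph{Polarized surfaces} \cite[Chapters 5, 6]{Hu2}. For each $n$ there
is a smooth projective family $\cS\to B$ over an irreducible variety, with a line
bundle $\cH$, whose fibres are polarized K3 surfaces of degree $2n$ and include all
of them. The fibres of Picard number one are Zariski dense in $B$.

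\item[(E)] \emph{Moduli spaces} \cite[Chapter 4]{HL}. Let $r>0$. The semistable
sheaves with vector $v=(r,kh,s)$ on the fibres of $\cS\to B$ have a moduli scheme,
possibly empty, that is projective over $B$. If $\gcd(r,s)=1$, so that rank and Euler
characteristic are coprime, then all these sheaves are stable. In that case the
moduli space for each fibre has a universal sheaf, and is smooth of dimension
$\langle v,v\rangle+2$ at every point.

\item[(F)] \emph{Obstructions} (\cite{Mu1}; in this generality \cite[\S1]{LO}). Let
$E$ be a sheaf on a fibre $S$ of $\cS\to B$. The obstruction to lifting a flat
deformation of $E$ along a small extension of Artin schemes over $B$ lies in
$\Ext^2(E,E)$. Its trace in $H^2(\cO_S)$ is the obstruction to lifting the
determinant.

\item[(G)] \emph{Criterion for equivalence} (\cite{Br}, \cite[Chapter 7 and
Corollary 10.2]{Hu1}). Let $\mathcal P$ be a flat family of simple sheaves on a K3
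surface $X$, parametrized by a smooth connected projective surface $Z$. If
$\Ext^*(\mathcal P_z,\mathcal P_{z'})=0$ for $z\ne z'$, then the functor
$D(Z)\to D(X)$ with kernel $\mathcal P$ is an equivalence, and $Z$ is a K3 surface.
\end{itemize}

\section{Autoequivalences and Proof of Theorem \ref{main}}

In this section we assume Theorem \ref{exist}. Its proof in \S3 does not use this
section.

\topic{2-1}{Reaching the class of a point}

The isometries $-\mathrm{id}$, $e^D$ and $\sigma$ are induced by the shift $[1]$, by
$\otimes\,\cO(D)$ and by $T_{\cO}[1]$. The reflection in a smooth rational curve $C$
is induced by $T_{\cO_C(-1)}$, since $v(\cO_C(-1))=(0,C,0)$.

\begin{proposition}\label{point}
Let $u,v\in\tNS(X)$ satisfy $\langle v,v\rangle=0$ and $\langle u,v\rangle=-1$. Then
there are a K3 surface $Z$ and an equivalence $\Phi:D(Z)\to D(X)$ with
$ch(\Phi)(0,0,1)=v$.
\end{proposition}

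\begin{proof}
We may apply $-\mathrm{id}$, $e^D$ and $\sigma$ to the pair $(u,v)$. Write
$v=(r,\ell,s)$ and fix an ample class $A$. If $r=0$ and $\ell=0$, then
$v=\pm(0,0,1)$ and we take $Z=X$. Otherwise the last entry of $e^{tA}v$ is a
non-constant polynomial in $t$: if $r=0$, then $\ell^2=0$, so $(\ell,A)\ne0$ by the
Hodge index theorem. Applying $\pm\sigma e^{tA}$ with $t$ large, we arrange $r\ge2$.

Let $b$ be the middle entry of $u$. Since $\langle u,v\rangle=-1$, no prime divides
all of $r$, $s$ and $(\ell,b)$. Let $t$ be the product of the primes that divide $r$
but not $s$. Then $s+t(\ell,b)$ is prime to $r$, so after applying $e^{tb}$ we have
$\gcd(r,s)=1$. Now apply $e^{rNA}$ with $N$ large. This leaves $s$ unchanged modulo
$r$, and makes $\ell$ ample and $s\ge2$. Write $\ell=kh$ with $h$ primitive and
$k>0$.

By Theorem \ref{exist}, one more change of $v$ makes it the Mukai vector of an
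$h$-stable sheaf, with first and last entries still coprime. By (E), a connected
component $Z$ of the moduli space is a smooth projective surface with a universal
sheaf $\mathcal P$. For $z\ne z'$, stability and Serre duality kill $\Hom$ and
$\Ext^2$ between $\mathcal P_z$ and $\mathcal P_{z'}$. As
$\chi(\mathcal P_z,\mathcal P_{z'})=-\langle v,v\rangle=0$, the group $\Ext^1$
vanishes too. So (G) gives an equivalence sending $\cO_z$ to $\mathcal P_z$.
\end{proof}

\topic{2-2}{Proof of Theorem \ref{main}}

Apply Proposition \ref{point} to $u=g(1,0,0)$ and $v=g(0,0,1)$. The Hodge isometry
\[
g_1=ch(\Phi)^{-1}\circ g:\ \tH(Y,\Z)\longrightarrow\tH(Z,\Z)
\]
sends $(0,0,1)$ to $(0,0,1)$. Hence $g_1(1,0,0)$ is an isotropic vector of $\tNS(Z)$
with first entry $1$. It therefore equals $e^b(1,0,0)$ for some $b\in NS(Z)$. Then
$g_2=e^{-b}\circ g_1$ preserves both $(1,0,0)$ and $(0,0,1)$, so it restricts to a
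Hodge isometry $H^2(Y,\Z)\to H^2(Z,\Z)$. By (B), either $g_2$ or $g_2\circ\iota_2$
equals $w\circ\varphi^*$, which is induced by an equivalence. Since
$g=ch(\Phi)\circ e^b\circ g_2$, the theorem follows. \qed

\section{Simple sheaves and Proof of Theorem \ref{exist}}

\begin{definition}
A \emph{type} is a triple of integers $[r,k,s]$ with $r,s$ positive and coprime,
$k\ne0$ and $k^2\mid rs$. Its \emph{degree} is $2rs/k^2$. A \emph{sheaf of type}
$[r,k,s]$ is a sheaf with Mukai vector $(r,kh,s)$ on a polarized K3 surface $(S,h)$
of this degree; the vector is then isotropic. A type \emph{occurs} if there is a
simple torsion-free sheaf of that type on at least one surface.
\end{definition}

\topic{3-1}{From one simple sheaf to stable sheaves on every surface}

\begin{lemma}[Mukai]\label{rankone}
On a K3 surface of Picard number one, a simple torsion-free sheaf $E$ with
$v(E)^2=0$ is semistable.
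\end{lemma}

\begin{proof}
Suppose not. Let $F$ be the first term of the Harder--Narasimhan filtration and put
$Q=E/F$. Both have positive rank, and $\Ext^2(Q,F)^*=\Hom(F,Q)=0$. The filtration
$F\subset E$ gives a spectral sequence converging to $\Ext^*(E,E)$ with three columns
\[
\Ext^*(F,Q),\qquad \Ext^*(F,F)\oplus\Ext^*(Q,Q),\qquad \Ext^*(Q,F).
\]
The degree one term of the middle column is linked by differentials only to
$\Hom(F,Q)$ and $\Ext^2(Q,F)$, so it survives. Writing $\ext$ for $\dim\Ext$, we get
\[
\ext^1(F,F)+\ext^1(Q,Q)\le\ext^1(E,E)=2 .
\]
Every non-zero sheaf $P$ satisfies $v(P)^2=\ext^1(P,P)-2\dim\Hom(P,P)\le\ext^1(P,P)-2$.
Thus $v(F)^2$ and $v(Q)^2$ are both $\le0$, and at least one is negative. On the
other hand, expanding $v(E)=v(F)+v(Q)$ gives
\[
\frac{v(F)^2}{\rk F}+\frac{v(Q)^2}{\rk Q}
=\frac{v(E)^2}{\rk E}+\frac{\rk F\,\rk Q}{\rk E}
\left(\frac{c_1(F)}{\rk F}-\frac{c_1(Q)}{\rk Q}\right)^{2}.
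\]
The right side is $\ge0$ in Picard number one, a contradiction.
\end{proof}

\begin{proposition}\label{spread}
If a type of degree $2n$ occurs, then every polarized K3 surface of degree $2n$
carries a stable sheaf of that type.
\end{proposition}

\begin{proof}
Let $E$ be a simple torsion-free sheaf of type $[r,k,s]$ on a fibre $S$ of the family
(D). The trace $\Ext^2(E,E)\to H^2(\cO_S)$ is Serre dual to $\C\to\Hom(E,E)$, so it
is bijective. Since $H^1(\cO_S)=0$, the determinant of any infinitesimal deformation
of $E$ over $B$ is the restriction of $\cH^k$, and so it lifts. By (F), the
deformations of $E$ over $B$ are unobstructed.

Write $E$ as a quotient of $\cO_S(-mh)^{\oplus N}$ with $H^1(E(mh))=0$. Then the
quotient map lifts along with $E$, so the relative Quot scheme is smooth over $B$ at
this point. Being simple and being torsion-free are open conditions, and the Mukai
vector is locally constant. Hence every fibre over some non-empty open subset of $B$
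carries a simple torsion-free sheaf of type $[r,k,s]$. On the fibres of Picard number
one these sheaves are semistable by Lemma \ref{rankone}. So the relative moduli
scheme (E) has dense image in $B$. Being projective over $B$, it maps onto $B$.
Finally, semistable sheaves of this type are stable by (E).
\end{proof}

\topic{3-2}{Three constructions}

\begin{lemma}\label{kernel}
Let $E$ be a simple, globally generated sheaf on a K3 surface $S$ with
$H^1(E)=H^2(E)=0$. Then $K=\ker(H^0(E)\otimes\cO_S\to E)$ is simple and torsion-free,
and $v(K)=\sigma v(E)$.
\end{lemma}

\begin{proof}
By (A), $K=T_{\cO}(E)[-1]$ is the image of $E$ under an equivalence inducing
$\sigma$. It is torsion-free because it lies in a trivial bundle.
\end{proof}

\begin{lemma}\label{start}
If $r,s\ge2$ are coprime, then $[r,1,s]$ occurs.
\end{lemma}

\begin{proof}
By (C), choose $S$ with $NS(S)=\Z f\oplus\Z f'$, where $f^2=f'^2=0$ and $(f,f')=s$.
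All squares are multiples of $2s$, so none is $-2$. Changing both signs if necessary,
$f$ is the class of a smooth elliptic curve $C$, and $h=f+rf'$ is primitive and ample
with $h^2=2rs$.

A line bundle of degree $r$ on $C$, viewed as a sheaf on $S$, satisfies the
hypotheses of Lemma \ref{kernel} and has Mukai vector $(0,f,r)$. Its kernel $K$ is
simple with vector $(r,-f,0)$. Also $K$ is locally free, because a line bundle on a
divisor has projective dimension one. So $K^\vee\otimes\cO_S(f')$ is a simple bundle
with vector $e^{f'}(r,f,0)=(r,h,s)$.
\end{proof}

\begin{lemma}\label{divide}
Suppose that $[r,k,s]$ occurs. If $c>0$ is prime to $r$ and $(ck)^2\mid rs$, then
$[r,ck,s]$ occurs.
\end{lemma}

\begin{proof}
Put $n=rs/(ck)^2$. By (C), choose $S$ with $NS(S)=\Z h\oplus\Z D$, where
\[
h^2=2n,\qquad (h,D)=4nr,\qquad D^2=-8nc .
\]
The number $(xh+yD)^2=2n(x^2+4rxy-4cy^2)$ is never $-2$, because $-1$ is not a square
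modulo $4$. So we may take $h$ ample. The class $H=ch+rD$ is primitive, with
$H^2=2nc^2$ and $(H,h)>0$. Hence it is ample too, and its degree is that of
$[r,k,s]$. By Proposition \ref{spread} there is an $H$-stable, hence simple, sheaf
$E$ on $S$ with $v(E)=(r,kH,s)$. The simple torsion-free sheaf $E\otimes\cO_S(-kD)$
has rank $r$ and first Chern class $kH-rkD=ckh$. Its Mukai vector is isotropic, so
it is $(r,ckh,s)$.
\end{proof}

\topic{3-3}{Proof of Theorem \ref{exist}}

Since $v$ is isotropic, $[r,k,s]$ is a type of degree $h^2$. As $r$ and $s$ are
coprime and $k^2\mid rs$, we can write
\[
k=ac,\qquad c^2\mid r,\qquad s=a^2q
\]
with positive integers $a,c,q$. Both $a$ and $q$ are prime to $r$, and
$h^2=2rq/c^2$.

By Lemmas \ref{start} and \ref{divide}, the type $[r,a,s]$ occurs. Let $E$ be a
simple torsion-free sheaf of this type on a surface $(S,H)$, so that $H^2=2rq$.
Choose $t$ so large that $E(tH)$ is globally generated and has no higher cohomology.
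By isotropy,
\[
v(E(tH))=(r,a'H,s'),\qquad\text{where}\quad a'=a+tr,\quad s'=a'^2q .
\]
Here $s'$ is prime to $r$. By Lemma \ref{kernel}, the type $[s',-a',r]$ occurs.

Now $c$ is prime to $s'$, and $(a'c)^2\mid s'r$. So Lemma \ref{divide} shows that
$[s',-a'c,r]$ occurs. Its degree is $2rq/c^2=h^2$. By Proposition \ref{spread}, $X$
carries a stable sheaf with Mukai vector $(s',-a'ch,r)$. Finally,
$e^{tch}v=(r,a'ch,s')$, again by isotropy. Hence this Mukai vector is
$\sigma e^{mh}v$ with $m=tc$. \qed

\section{An example of degree $12$}

Let $NS(X)=\Z h$ with $h^2=12$. The matrix $(\bar S_1\bar S_2)^2$ of
\cite[\S5]{HLOY} sends $(1,0,0)$ to $u=(25,10h,24)$ and $(0,0,1)$ to
$v=(24,10h,25)$. One checks that $\langle v,v\rangle=0$ and
$\langle u,v\rangle=-1$. In the notation of (3-3) we have $a=5$, $c=2$ and $q=1$.
The proof starts from a line bundle of degree $24$ on an elliptic curve and passes
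through the types
\[
[24,1,25]\ \longrightarrow\ [24,5,25]\ \longrightarrow\ [a'^2,-a',24]\
\longrightarrow\ [a'^2,-2a',24],\qquad a'=5+24t,
\]
of degrees $1200$, $48$, $48$ and $12$. The last is the type of $\sigma e^{2th}v$.

\begin{remark}
Lemma \ref{divide} cannot lead directly from $[24,5,25]$ to $[24,10,25]$, since $2$
divides the rank. Exchanging the first and last entries removes this obstacle. The
price is that we reach another vector of the orbit of $v$, which makes no difference
to Theorem \ref{main}.
\end{remark}

\end{document}
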